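\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\fp{\mathfrak p}
\newcommand\ft{\mathfrak t}
\newcommand\so{\mathfrak{so}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\sT{\mathsf T}
\newcommand\cX{\mathcal X}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\be{\mathbf e}
\newcommand\un[1]{(\underline{#1})}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\tr{tr}

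\title{The Signed Odd Length Distribution on Quotients of Arbitrary Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stasinski and Voll conjectured a product formula for the signed distribution of the odd length on the parabolic quotients of the hyperoctahedral group. It was proved by Landesman and by Brenti and Carnevale. We determine this distribution on every parabolic quotient of every Weyl group, finite or not, for which the sum is defined. For finite Weyl groups it is a ratio of two Hilbert series of rings of invariants, and the proof does not use the classification. For affine Weyl groups we obtain an analogue of Bott's formula, and for general Kac--Moody Weyl groups an analogue of Steinberg's formula.
\end{abstract}
\maketitle

\section{Introduction}

This paper extends the hyperoctahedral formula conjectured by Stasinski and Voll \cite{SV}, and proved in \cite{La} and \cite{BC1}, to all Weyl groups. The general formula also explains the hyperoctahedral one: its factors record the degrees of the invariants of general linear and orthogonal groups.

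We first fix the notation needed for the statements. Let $(\langle\alpha_j,\alpha_i^\vee\rangle)_{i,j\in S}$ be a generalized Cartan matrix, with $S$ finite. Let $\Phi$ be its set of real roots, $Q$ its root lattice, $W$ its Weyl group, and $l$ the length function. The \emph{odd length} $L(w)$ is the number of roots of odd height in $\Inv(w)=\{\alpha\in\Phi^+\mid w\alpha<0\}$. For $J\subseteq S$, put $W^J=\{w\in W\mid w\alpha_j>0\text{ for all }j\in J\}$ and
\[
F^J(X)=\sum_{w\in W^J}(-1)^{l(w)}X^{L(w)}.
\]
We say that $F^J$ is \emph{defined} if $L$ takes each value only finitely often on $W^J$.

Call $J$ \emph{spherical} if the parabolic subgroup $W_J$ is finite. For such $J$, let $\fg_J$ be the complex semisimple Lie algebra with the \emph{dual} root system $\Phi_J^\vee$, and let $e_j,f_j$ $(j\in J)$ be its Chevalley generators. Let $\fk_J$ be the fixed subalgebra of the Chevalley involution $\theta\colon e_j\leftrightarrow-f_j$. The group $M=Q/2Q$ acts on $\fg_J$ and on $\fk_J$, with $\mu\in M$ multiplying $e_j$ and $f_j$ by $(-1)^{\langle\mu,\alpha_j^\vee\rangle}$. Let $R_J$ be the ring of polynomial functions on $\fk_J$ that are invariant under both $\fk_J$ and $M$, and let $H_J(X)$ be its Hilbert series. It is a rational function that can be read off from the Dynkin diagram; see Section~\ref{explicit}.

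\begin{thm}\label{finite}
If $W$ is finite, then for every $J\subseteq S$,
\[
\sum_{w\in W^J}(-1)^{l(w)}X^{L(w)}=\frac{H_J(X)}{H_S(X)}.
\]
\end{thm}

\begin{eg}\label{typeB}
As in \cite{SV}, write $\un a!=\prod_{i=1}^a(1-X^i)$ and $\un a!!=\prod_{i=1}^{\lfloor a/2\rfloor}(1-X^{2i})$. In type $B_n$, take $\alpha_0=\be_1$ and $\alpha_i=\be_{i+1}-\be_i$. Then $L$ is the statistic of Stasinski and Voll \cite[\S3]{BC3}. Let $J$ be the complement of $\{i_1<\dots<i_s\}$, and put $i_{s+1}=n$ and $\delta_t=i_{t+1}-i_t$. Here $\fg_S=\mathfrak{sp}_{2n}$, and $R_J$ is the ring of adjoint invariants of $GL_{i_1}\times O_{\delta_1}\times\dots\times O_{\delta_s}$. So Theorem~\ref{finite} reads
\[
F^J(X)=\frac{\un n!}{\un{i_1}!\,\prod_{t=1}^s\un{\delta_t}!!},
\]
which is the main theorem of \cite{La}.
\end{eg}

For a reductive Lie algebra $\fk$, let $P(\fk)=\prod_d(1-X^d)$, where $d$ runs over the degrees of the basic invariants of $\fk$. We name affine types as in \cite{Kac}.

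\begin{thm}\label{affine}
Suppose $\Phi^\vee$ has affine type $\mathsf Y^{(k)}$ with $k\le2$. Let $\fg$ be the simple Lie algebra of type $\mathsf Y$, with degrees $d_1,\dots,d_n$, Chevalley involution $\theta$, and diagram automorphism $\sigma$ of order $k$. Put $d_i'=d_i-1$ if $k=1$ and $d_i$ is odd, and $d_i'=d_i$ otherwise. Then for every $J\subsetneq S$ the sum $F^J$ is defined, and
\[
F^J(X)=H_J(X)\cdot\frac{P(\fg^\theta)\,P(\fg^{\theta\sigma})}{\prod_{i=1}^n(1-X^{d_i'})}.
\]
The one remaining affine type, $D_4^{(3)}$, has the same series $F^J$ as $G_2^{(1)}$.
\end{thm}

\begin{thm}\label{general}
For an arbitrary generalized Cartan matrix and $J\subseteq S$, put
\[
\Pi_J(X)=\sum_{\substack{I\subseteq J\\ I\ \mathrm{spherical}}}(-1)^{|I|}H_I(X^{-1}).
\]
Whenever $F^J$ is defined, it equals $\Pi_J/\Pi_S$. In particular, it is a rational function.
\end{thm}

Formulas for all quotients were previously known in three families. Type $A$ was conjectured by Klopsch and Voll \cite{KV} and proved by Brenti and Carnevale \cite{BC1}. Type $B$ is in \cite{La,BC1}. Type $D$ was begun in \cite{BC2} and completed by Gu and Yu \cite{GY}. The odd length of a general finite Weyl group was defined in \cite{BC3}. The work closest to ours is that of Stembridge \cite{Ste}. He factored $F^\emptyset$ for every finite $W$, proved that it is divisible by the corresponding polynomial for $W_J$, and gave sufficient conditions for the quotient to equal $F^J$. Corollary~\ref{criterion} gives the exact condition.

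The same statistic occurs, as a count of blow-ups of the Toda flow, in earlier work of Casian and Kodama. They identified $F^\emptyset$ in finite type with a normalized point count of the group attached to $\fk_S$ \cite{CK1}, treated the Grassmannians of type $A$ \cite{CK3}, and discussed an affine version \cite{CK2}. The role of $\fk_S$ is thus their discovery. To our knowledge, no formula covering all quotients was known in type $C$, in the exceptional types, or for infinite Weyl groups in general.

Our proof has a combinatorial half and a topological half. The statistic $L$ is not additive under the factorization $W=W^JW_J$, but it becomes additive once we remember how the parities of the roots have been permuted. This expresses $F^J$ through sums over $W$ and $W_J$ twisted by sign characters. Inclusion--exclusion, used as Solomon \cite{So} and Steinberg \cite{St} used it for Poincar\'e series, gives a recursion for the twisted sums. We then show that the Hilbert series obey the same recursion, by computing the equivariant cohomology of a sphere in two ways. In affine type a compact Lie group takes the place of the sphere.

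Section~\ref{background} collects the results we quote, and Section~\ref{recursion} proves the combinatorial recursion. In Section~\ref{induction} we state Theorem~\ref{parts} and deduce the three theorems above from it. Section~\ref{simplex} proves a lemma on group actions, and Sections~\ref{part1}, \ref{part2} and \ref{part3} prove the three parts of Theorem~\ref{parts}. Section~\ref{explicit} makes the formulas explicit. Section~\ref{further} comments on a two-variable conjecture from \cite{La}.

\section{Background}\label{background}

\subsection{Notation for $W$}
We work in a realization of the Cartan matrix in which both the simple roots and the simple coroots are linearly independent. Let $Q^\vee$ be the coroot lattice, and fix $\rho^\vee$ with $\langle\alpha_i,\rho^\vee\rangle=1$ for all $i$. Then $W$ preserves $\rho^\vee+Q^\vee$.

Each $w\in W$ is uniquely $uv$ with $u\in W^J$ and $v\in W_J$, and then $l(w)=l(u)+l(v)$. The descent set $D(w)=\{i\mid w\alpha_i<0\}$ is always spherical. It equals $S$ only if $W$ is finite and $w$ is its longest element $w_0$. See \cite[Chapter 2]{BB}.

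\begin{defn}\label{twists}
A \emph{twist} is a homomorphism $m\colon Q^\vee\to\{\pm1\}$. Each $\mu\in M$ gives a twist $\bar\mu=(-1)^{\langle\mu,\,\cdot\,\rangle}$. When the sums make sense, put
\[
F^J(m)=\sum_{w\in W^J}(-1)^{l(w)}m(w\rho^\vee-\rho^\vee)X^{L(w)},\qquad
F_J(m)=\sum_{w\in W_J}(-1)^{l(w)}m(w\rho^\vee-\rho^\vee)X^{L(w)}.
\]
For spherical $J$, the twist $m$ acts on $\fg_J$ and $\fk_J$ by multiplying $e_j$ and $f_j$ by $m(\alpha_j^\vee)$. Choose basic invariants of $\fk_J$ that are eigenvectors of $m$, with degrees $b_i$ and eigenvalues $\epsilon_i=\pm1$, and put
\begin{equation}\label{molien}
P_J(m)=\prod_i(1-\epsilon_iX^{b_i}),\qquad
H_J(m)=H_J(m;X)=\frac1{|M|}\sum_{\mu\in M}\frac1{P_J(m\bar\mu)}.
\end{equation}
\end{defn}

Since $1/P_J(m)$ is the graded trace of $m$ on the $\fk_J$-invariant polynomials, $H_J(m)$ is the graded trace of $m$ on $R_J$. The trivial twist gives back $F^J$ and $H_J$. It is clear from \eqref{molien} that
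\begin{equation}\label{limit}
H_\emptyset(m)=1,\qquad\text{and}\qquad\lim_{X\to\infty}H_J(m;X)=0\quad\text{for }J\ne\emptyset.
\end{equation}

\subsection{Relevant Results on Compact Groups}
Cohomology has complex coefficients. For a compact Lie group $\Gamma$, possibly disconnected, let $R_\Gamma$ be the ring of invariant complex polynomials on $\Lie\Gamma$. After doubling degrees, $R_\Gamma=H^*(B\Gamma)$. The next three lemmas are standard.

\begin{lem}[{\cite{GHV}, \cite[\S3.4]{FOT}}]\label{cartan}
Let $G$ be compact and connected, with basic invariants $p_1,\dots,p_n$ of degrees $d_1,\dots,d_n$.
\begin{enumerate}
\item $H^*(G)$ is an exterior algebra on classes $\eta_i$ of degree $2d_i-1$. Transgression identifies their span with the space of indecomposables of $R_G$, compatibly with automorphisms of $G$.
\item Let $K_1,K_2\subseteq G$ be closed connected subgroups. Each $R_{K_i}$ is a finite $R_G$-module. For the two-sided action on $G$, the $R_{K_1}\otimes R_{K_2}$-algebra $H^*_{K_1\times K_2}(G)$ is the cohomology of the Koszul complex
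\[
R_{K_1}\otimes R_{K_2}\otimes\Lambda(\eta_1,\dots,\eta_n),\qquad d\eta_i=p_i\otimes1-1\otimes p_i .
\]
\end{enumerate}
\end{lem}

The action in (2) need not be free: the complex models the pullback of the diagonal fibration $BG\to BG\times BG$ to $BK_1\times BK_2$.

\begin{lem}[{\cite[Chapters V and VII]{He}, \cite[\S8]{St}}]\label{split}
Let $G$ be compact and connected, and let $\theta$ be an involution inverting a maximal torus $T$. Let $\fp$ be the $(-1)$-eigenspace of $\theta$ in $\Lie G$.
\begin{enumerate}
\item On the complexified derived algebra, $\theta$ is the Chevalley involution for suitable Chevalley generators relative to $T$.
\item Every orbit of $(G^\theta)^0$ in $\fp$ meets the closed Weyl chamber of $\ft=\Lie T$ exactly once.
\item $G^\theta=(G^\theta)^0\,T[2]$, where $T[2]=\{t\in T\mid t^2=1\}$.
\end{enumerate}
Moreover, if $G$ is simply connected, the fixed group of any automorphism of $G$ is connected.
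\end{lem}

\begin{lem}[{\cite[Chapter 8]{Kac}, \cite{MW}, \cite{Re}}]\label{alcove}
Let $G$ be the compact simply connected simple group of type $\mathsf Y$, and let $\sigma$ be a diagram automorphism of order $k\le2$. Let $S$ be the set of nodes of $\mathsf Y^{(k)}$. There is a simplex $\Delta=\{y\in\ft^\sigma\mid a_i(y)\ge0\text{ for }i\in S\}$, where the $a_i$ are affine functions with linear parts $\beta_i$, such that the following hold.
\begin{enumerate}
\item No two of the elements $\exp(y)\sigma\in G\rtimes\langle\sigma\rangle$, $y\in\Delta$, are conjugate under $G$.
\item The centralizer of $\exp(y)\sigma$ in $G$ depends only on $J=\{j\mid a_j(y)=0\}$. It is a connected group $G_J$ with maximal torus $T^\sigma$ and simple roots $\beta_j$, $j\in J$.
\item The $\beta_i$ and their coroots have Cartan matrix of type $\mathsf Y^{(k)}$, and these coroots span the cocharacter lattice of $T^\sigma$.
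\end{enumerate}
\end{lem}

We also need the following known numerical facts, for which we include a proof.

\begin{lem}\label{numerics}
Let $\fg$ be complex semisimple with degrees $d_1,\dots,d_n$, and let $\fk=\fg^\theta$. Then $\rk\fk$ is the number of even $d_i$, and $\deg P(\fk)=\sum_i\lfloor d_i/2\rfloor$. The last sum is also the number of positive roots of odd height, both in the root system of $\fg$ and in its dual.
\end{lem}

\begin{proof}
By Kostant \cite{Ko}, either root system has $\#\{i\mid d_i>h\}$ positive roots of height $h$. So the numbers of positive roots of odd and of even height are $N_1=\sum\lfloor d_i/2\rfloor$ and $N_0=\sum\lfloor(d_i-1)/2\rfloor$, and $N_1-N_0$ is the number of even $d_i$.

The elements $e_\beta+\theta e_\beta$, for $\beta>0$, form a basis of $\fk$. Split $\fk=\fk^0\oplus\fk^1$ according to the parity of the height of $\beta$. There is a principal $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e=\sum c_je_j$ and $f=\sum c_jf_j$. The element $z=e-f\in\fk$ is conjugate to $\sqrt{-1}\,h$, so it is regular semisimple in $\fg$. Hence its centralizer in $\fk$ is a Cartan subalgebra of $\fk$.

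The semisimple operator $\ad z$ interchanges $\fk^0$ and $\fk^1$, and it is injective on $\fk^0$. Indeed, if $y_t$ is the component of least positive height $t\ge2$ of some nonzero $y\in\fk^0$, then $[z,y]$ has component $-[f,y_t]\ne0$ in height $t-1$. Therefore $\rk\fk=N_1-N_0$. Lemma~\ref{cartan}(1) now gives $2\deg P(\fk)=\dim\fk+\rk\fk=2N_1$.
\end{proof}

\section{The $F^J(X)$ Recursion}\label{recursion}

In this section we express $F^J(m)$ through the twisted sums over $W$ and $W_J$.

\begin{defn}
A \emph{coloring} is an element of the finite $W$-set $(\rho^\vee+Q^\vee)/2Q^\vee$. Let $c_0$ be the class of $\rho^\vee$. For a coloring $c$, let $L_c(w)$ be the number of $\alpha\in\Inv(w)$ with $\langle\alpha,c\rangle$ odd, and let $E(c)=\{i\in S\mid\langle\alpha_i,c\rangle\text{ is even}\}$. Call $\Phi$ \emph{tame} if $E(c)$ is spherical for all $c\in Wc_0$.
\end{defn}

Thus $L=L_{c_0}$. If $i\in E(c)$, then $s_ic=c$. If $i\notin E(c)$, then $s_ic=c+\alpha_i^\vee$ and $i\notin E(s_ic)$. When $l(uv)=l(u)+l(v)$, we have $\Inv(uv)=v^{-1}\Inv(u)\sqcup\Inv(v)$, and so
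\begin{equation}\label{cocycle}
L_c(uv)=L_{vc}(u)+L_c(v).
\end{equation}
In particular $L$ can be computed one letter at a time along a reduced word. It therefore depends only on the Coxeter system and on the Cartan matrix modulo $2$.

\begin{lem}\label{tame}
If $\Phi$ is tame, then $L_c$ has finite fibers on $W$ for every $c\in Wc_0$. If every proper subset of $S$ is spherical, then $\Phi$ is tame.
\end{lem}

\begin{proof}
Apply the letters of a reduced word for $w$ to $c$, starting from the right. A letter that does not contribute to $L_c(w)$ leaves the current coloring $c'$ unchanged. So a run of such letters is a reduced word in the finite group $W_{E(c')}$, and has bounded length. Hence $l(w)$ is bounded in terms of $L_c(w)$. For the second claim, $E(wc_0)\ne S$ because $\langle w\alpha_i,wc_0\rangle$ is odd.
\end{proof}

Assume for the rest of this section that $\Phi$ is tame. Let $\mathcal R$ be the group ring of $Q^\vee/2Q^\vee$ over $\mathbb Q[[X]]$. For a coloring $c$, write $[c]\in\mathcal R$ for the group element $c-c_0$, so that $[c_0]=1$. On the span of the $[c]$ with $c\in Wc_0$, define linear operators
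\[
\sT_w[c]=(-1)^{l(w)}X^{L_c(w)}[wc],\qquad \sT_J=\sum_{w\in W_J}\sT_w,\qquad \sT^J=\sum_{w\in W^J}\sT_w .
\]
The sums converge by Lemma~\ref{tame}. By \eqref{cocycle}, $\sT_{uv}=\sT_u\sT_v$ when lengths add, so $\sT_S=\sT^J\sT_J$. Put $\phi_J=\sT_J[c_0]$ and $\phi^J=\sT^J[c_0]$. A twist $m$ extends to a ring homomorphism $\mathcal R\to\mathbb Q[[X]]$, which sends $\phi_J$ to $F_J(m)$ and $\phi^J$ to $F^J(m)$.

The next lemma is an operator form of the reduction to chessboard elements in \cite{SV}. Versions of this cancellation also appear in \cite{CK2,Ste}.

\begin{lem}[Chessboard Lemma]\label{chess}
Let $V_J$ be the span of the $[c]$ with $c\in Wc_0$ and $E(c)\cap J=\emptyset$. The image of $\sT_J$ lies in $V_J$, and for $c\in Wc_0$,
\[
\sT_J[c]=\begin{cases}\phi_J\cdot[c]&\text{if }E(c)\cap J=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Let $j\in J$. Grouping $W_J$ into left or right cosets of $\{1,s_j\}$ shows that $1+\sT_{s_j}$ is both a right and a left factor of $\sT_J$. This factor kills $[c]$ if $j\in E(c)$. Otherwise it sends $[c]$ to $[c]-X[s_jc]$, and $j$ lies in neither $E(c)$ nor $E(s_jc)$. This proves the vanishing and the claim about the image.

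If $E(c)\cap J=\emptyset$, then $c-c_0$ pairs evenly with every root of $\Phi_J$. So for $w\in W_J$ we have $L_c(w)=L(w)$ and $wc=wc_0+(c-c_0)$. Summing over $w$ gives $\sT_J[c]=\phi_J\cdot[c]$.
\end{proof}

\begin{prop}\label{reduction}
If $\Phi$ is tame, then for every $J\subseteq S$ and every twist $m$,
\[
F^J(m)=F_S(m)\cdot\frac1{|M|}\sum_{\mu\in M}\frac1{F_J(m\bar\mu)}.
\]
\end{prop}

\begin{proof}
Every $w\ne1$ inverts a simple root, so $\phi_J\equiv1\pmod X$. By Lemma~\ref{chess}, multiplication by $\phi_J$ preserves $V_J$, which contains $1$. Hence $\phi_J^{-1}=\sum_{t\ge0}(1-\phi_J)^t$ lies in $V_J$, and $\sT_J\phi_J^{-1}=1$. Let $\pi\colon\mathcal R\to\mathcal R$ delete all terms $[c]$ with $E(c)\ne\emptyset$. Using Lemma~\ref{chess} for $S$, we get
\[
\phi^J=\sT^J\sT_J\,\phi_J^{-1}=\sT_S\,\phi_J^{-1}=\phi_S\cdot\pi(\phi_J^{-1}).
\]
Now $E(c)=\emptyset$ exactly when $\bar\mu(c-c_0)=1$ for all $\mu\in M$. By orthogonality of characters, $m\circ\pi=|M|^{-1}\sum_\mu m\bar\mu$ as linear maps on $\mathcal R$. Apply $m$ to the displayed identity.
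\end{proof}

Finally, inclusion--exclusion gives, for every $I\subseteq S$,
\begin{equation}\label{solomon}
\sum_{J\subseteq I}(-1)^{|J|}F^J(m)=\sum_{w\,:\,D(w)\supseteq I}(-1)^{l(w)}m(w\rho^\vee-\rho^\vee)X^{L(w)}.
\end{equation}
The right side is zero if $I$ is not spherical. If $I=S$ is spherical, it consists of the single term $w=w_0$.

\section{The Induction}\label{induction}

The remaining ingredients are gathered in one theorem. Its first two parts are the counterparts of \eqref{solomon} for Hilbert series.

\begin{thm}\label{parts}\leavevmode
\begin{enumerate}
\item If $W$ is finite, then for every twist $m$ we have $H_S(m)=1/P_S(m)$ and
\[
\sum_{J\subseteq S}(-1)^{|J|}H_J(m;X)=H_S(m;X^{-1})=\frac{(-1)^{l(w_0)}m(2\rho^\vee)X^{L(w_0)}}{P_S(m)}.
\]
\item If $\Phi^\vee$ has affine type $\mathsf Y^{(k)}$ with $k\le2$, then in the notation of Theorem~\ref{affine},
\[
\sum_{J\subsetneq S}(-1)^{|S|-|J|-1}H_J(X)=\frac{\prod_{i=1}^n(1-X^{d_i'})}{P(\fg^\theta)\,P(\fg^{\theta\sigma})}.
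\]
\item If the Cartan matrix is indecomposable and $F^J$ is defined for some $J\ne S$, then $\Phi$ is tame.
\end{enumerate}
\end{thm}

We assume Theorem~\ref{parts} until the end of this section.

\begin{prop}\label{product}
If $J$ is spherical, then $F_J(m)=P_J(m)$ for every twist $m$.
\end{prop}

\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being trivial. Both sides depend only on $\Phi_J$ and on the restriction of $m$ to its coroot lattice, so we may take $J=S$. By Proposition~\ref{reduction}, the inductive hypothesis and \eqref{molien}, we have $F^I(m)=F_S(m)H_I(m)$ for all $I\subsetneq S$. Also $F^S(m)=1$. Put $\Sigma=\sum_{I\subsetneq S}(-1)^{|I|}H_I(m)$. Then
\[
F_S(m)\,\Sigma=(-1)^{l(w_0)}m(2\rho^\vee)X^{L(w_0)}-(-1)^{|S|}=P_S(m)\,\Sigma,
\]
where the first equality is \eqref{solomon} and the second is Part 1. The middle expression is nonzero because $L(w_0)>0$. So we may cancel $\Sigma$.
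\end{proof}

Propositions~\ref{reduction} and \ref{product} together give
\begin{equation}\label{key}
F^J=F^\emptyset\cdot H_J\qquad\text{if $\Phi$ is tame and $J$ is spherical.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{finite} assuming Theorem~\ref{parts}]
Equation \eqref{key} for $J=S$ says that $F^\emptyset=1/H_S$. Substitute this into \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine} assuming Theorem~\ref{parts}]
By Lemma~\ref{tame}, $\Phi$ is tame and all $F^J$ are defined. Equations \eqref{solomon} and \eqref{key} give
\[
F^\emptyset\sum_{J\subsetneq S}(-1)^{|S|-|J|-1}H_J=1 .
\]
Now use Part 2 and \eqref{key}. The types $D_4^{(3)}$ and $G_2^{(1)}$ have the same Coxeter system and the same Cartan matrix modulo $2$, so they have the same function $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general} assuming Theorem~\ref{parts}]
By \eqref{limit}, each $\Pi_J$ is a power series with constant term $1$. Both $F^J$ and $\Pi_J/\Pi_S$ are multiplicative over the components of the Dynkin diagram, and a component contained in $J$ contributes $1$ to each. By Part 3, we may therefore assume that $\Phi$ is tame.

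Let $I$ be spherical. Apply Part 1 to $\Phi_I$ and average over the twists $\bar\mu$, $\mu\in M$. This gives $\sum_{I'\subseteq I}(-1)^{|I'|}H_{I'}(X)=H_I(X^{-1})$. With \eqref{key} and \eqref{solomon}, we obtain for all $I\subseteq S$
\[
\sum_{I'\subseteq I}(-1)^{|I'|}F^{I'}=\begin{cases}F^\emptyset\cdot H_I(X^{-1})&\text{if $I$ is spherical,}\\0&\text{otherwise.}\end{cases}
\]
M\"obius inversion gives $F^J=F^\emptyset\,\Pi_J$ for every $J$. The case $J=S$ gives $F^\emptyset=1/\Pi_S$.
\end{proof}

\section{Actions Whose Orbit Space Is a Simplex}\label{simplex}

Parts 1 and 2 of Theorem~\ref{parts} both come from the lemma of this section. It refines the Mayer--Vietoris computation familiar for actions of cohomogeneity one; see \cite{GM}, and \cite{GHM} for hyperpolar actions. The point for us is that the cohomology carries a second grading.

Let $\Delta$ be a simplex with barycentric coordinates $(t_i)_{i\in S}$. For $J\subsetneq S$, let $\Delta_J$ be the closed face on which $t_j=0$ for all $j\in J$.

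\begin{lem}[Simplex Lemma]\label{simplexlemma}
Let a compact connected Lie group $\Gamma$ act smoothly on a compact manifold $\cX$. Let $\iota\colon\Delta\to\cX$ be a smooth map inducing a bijection $\Delta\to\cX/\Gamma$. Suppose that the points $\iota(y)$, for $y$ in the relative interior of $\Delta_J$, all have the same stabilizer $\Gamma_J$. Then the algebra $H_\Gamma^*(\cX)$ has a bigrading $\bigoplus_{p,d\ge0}\cH^{p,d}$ with the following properties.
\begin{enumerate}
\item $\cH^{p,d}$ lies in cohomological degree $p+2d$.
\item The map $R_\Gamma\to H^*_\Gamma(\cX)$ sends homogeneous polynomials of degree $d$ into $\cH^{0,d}$.
\item Any automorphism $m$ of the pair $(\Gamma,\cX)$ that fixes $\iota(\Delta)$ pointwise preserves the bigrading, and
\[
\sum_{p,d}(-1)^p\tr(m\mid\cH^{p,d})X^d=\sum_{J\subsetneq S}(-1)^{|S|-|J|-1}\sum_d\tr\bigl(m\mid(R_{\Gamma_J})_d\bigr)X^d .
\]
\end{enumerate}
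\end{lem}

\begin{proof}
By continuity $\Gamma_J$ fixes $\iota(\Delta_J)$ pointwise, so $\Gamma_J\subseteq\Gamma_{J'}$ for $J\subseteq J'$. For $U\subseteq\Delta$ open, let $\cA(U)$ consist of the families
\[
(\omega_J)_{J\subsetneq S},\qquad\omega_J\in R_{\Gamma_J}\otimes\Omega^*(U\cap\Delta_J),
\]
such that $\omega_J$ and $\omega_{J'}$ have the same restriction to $R_{\Gamma_J}\otimes\Omega^*(U\cap\Delta_{J'})$ whenever $J\subseteq J'$. This algebra is bigraded by form degree $p$ and polynomial degree $d$. We give it the de Rham differential, which has bidegree $(1,0)$.

Let $q\colon\cX\to\Delta$ be the orbit map. The equivariant cohomology of $q^{-1}U$ is computed by the Cartan complex $\Omega_\Gamma(q^{-1}U)$ \cite{GS}. Its elements are the equivariant polynomial maps $\omega\colon\Lie\Gamma\to\Omega^*(q^{-1}U)$, and its differential sends $\omega$ to $\xi\mapsto d\omega(\xi)-i_\xi\omega(\xi)$. Define
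\[
r_U\colon\Omega_\Gamma(q^{-1}U)\to\cA(U)
\]
by restricting $\xi$ to $\Lie\Gamma_J$ and pulling $\omega(\xi)$ back to $U\cap\Delta_J$. The vector field of $\xi\in\Lie\Gamma_J$ vanishes along $\iota(\Delta_J)$, so the contraction term restricts to zero. Hence $r_U$ is a map of differential graded algebras.

For nonempty $I\subseteq S$, let $U_I=\{y\mid t_i(y)>0\text{ for all }i\in I\}$, and pick $y_I$ in the relative interior of $\Delta_{S\setminus I}$. The set $U_I$ meets $\Delta_J$ only when $J\subseteq S\setminus I$, and then $y_I\in\Delta_J$. So the straight-line contraction of $U_I$ to $y_I$ preserves every $U_I\cap\Delta_J$. Its Poincar\'e homotopy operator shows that evaluation at $y_I$ identifies $H^*(\cA(U_I))$ with $R_{\Gamma_{S\setminus I}}$.

Stabilizers can only grow along this contraction. It therefore lifts to an equivariant deformation retraction of $q^{-1}U_I$ onto the orbit $\Gamma/\Gamma_{S\setminus I}$ of $\iota(y_I)$. So evaluation at $\iota(y_I)$ identifies $H^*_\Gamma(q^{-1}U_I)$ with $R_{\Gamma_{S\setminus I}}$ as well. Thus $r_{U_I}$ is a quasi-isomorphism.

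The sets $U_{\{i\}}$ cover $\Delta$, and their intersections are the $U_I$. Take an invariant partition of unity on $\cX$ subordinate to the sets $q^{-1}U_{\{i\}}$, and pull it back along $\iota$. These partitions of unity show that the augmented \v Cech complexes of $\Omega_\Gamma$ and of $\cA$ are exact. Hence $r_\Delta$ is a quasi-isomorphism. Transport the bigrading of $H^*(\cA(\Delta))$ to $H^*_\Gamma(\cX)$; then (1) and (2) are immediate.

The same \v Cech argument shows that $\cH^{*,d}$ is the cohomology of a finite-dimensional complex whose $p$th term is $\bigoplus_{|I|=p+1}(R_{\Gamma_{S\setminus I}})_d$. The maps $r_U$ and the restriction maps commute with $m$, so taking alternating traces gives (3).
\end{proof}

\section{Part 1 of Theorem~\ref{parts}}\label{part1}

We apply the Simplex Lemma to a sphere. Assume $S\ne\emptyset$, the empty case being trivial. Let $G$ be the compact simply connected group with complexified Lie algebra $\fg_S$. Its maximal torus $T$ has cocharacter lattice $Q$, so $T[2]=M$, and conjugation by $T[2]$ is the action defined in the introduction. The group $K=G^\theta$ is connected and contains $M$. So $M$ acts trivially on the invariants of $\fk_S$, which gives $R_S=R_K$ and $H_S(m)=1/P_S(m)$.

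Let $\cX$ be the unit sphere in $\fp$. Let $\iota$ map $\Delta$ radially onto the part of $\cX$ in the closed Weyl chamber. By Lemma~\ref{split}(2), $\Delta\to\cX/K$ is a bijection.

For $y$ in the relative interior of $\Delta_J$, the centralizer of $\iota(y)$ in $G$ is the connected subgroup $G_J\supseteq T$ with root system $\Phi^\vee_J$. The stabilizer in $K$ is $G_J^\theta$. Since $\theta$ acts by $-1$ on the center of $\Lie G_J$, the complexified Lie algebra of $G_J^\theta$ is $\fk_J$. Lemma~\ref{split}(3) then gives $R_{G_J^\theta}=R_J$. A twist $m$ defines an automorphism of $G$ that commutes with $\theta$ and fixes $T$ pointwise. So Lemma~\ref{simplexlemma} applies to $m$.

\begin{lem}\label{gysin}
There are a scalar $a$ and an integer $D\ge0$ such that
\[
\sum_{p,d}(-1)^p\tr(m\mid\cH^{p,d})X^d=(1-aX^D)H_S(m).
\]
\end{lem}

\begin{proof}
Since $K$ is connected, $\fp$ has an equivariant Euler class $\chi$ in the domain $R_K$. We use the Gysin sequence. If $\chi\ne0$, then $H^*_K(\cX)=R_K/(\chi)$. This lies in $p=0$ by Lemma~\ref{simplexlemma}(2), and $\chi$ is a homogeneous eigenvector of $m$, so the claim follows.

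If $\chi=0$, then $R_K\to H^*_K(\cX)$ is injective, and its cokernel is a free $R_K$-module of rank one. The cokernel is bigraded, and its part of lowest total degree is one-dimensional. So its generator is bihomogeneous and is an eigenvector of $m$. The claim follows again.
\end{proof}

\begin{proof}[Proof of Part 1]
Lemmas~\ref{simplexlemma} and \ref{gysin} give
\[
\sum_{J\subseteq S}(-1)^{|J|}H_J(m)=\frac{(-1)^{|S|}aX^D}{P_S(m)}.
\]
By \eqref{limit}, the left side tends to $1$ as $X\to\infty$. So the numerator on the right is the leading term $\prod_i(-\epsilon_iX^{b_i})$ of $P_S(m)$, and the right side equals $H_S(m;X^{-1})$.

It remains to identify this leading term. By Lemma~\ref{numerics}, $\sum b_i=L(w_0)$. By Lemma~\ref{cartan}(1), the number of factors has the parity of $\dim K=l(w_0)$. By the same lemma, $\prod\epsilon_i$ is the scalar by which $m$ acts on the top cohomology of $K$, which is $\det(m\mid\fk_S)$. In the basis $e_\beta+\theta e_\beta$, this determinant is the product of $m(\beta)$ over the positive $\beta\in\Phi^\vee$. That product is $m(2\rho^\vee)$.
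\end{proof}

\section{Part 2 of Theorem~\ref{parts}}\label{part2}

Take $G$, $\sigma$, $\Delta$ and $G_J$ from Lemma~\ref{alcove}. The Chevalley involution $\theta$ commutes with $\sigma$. Put $K_1=G^\theta$ and $K_2=G^{\theta\sigma}$; both groups are connected. We let $\Gamma=K_1\times K_2$ act on $G$ by $g\mapsto k_1gk_2^{-1}$, and we put $\iota(y)=\exp(y/2)$. This is a Hermann action, whose geometry is classical. We verify directly what we need.

\begin{lem}\label{hermann}
This action satisfies the hypotheses of Lemma~\ref{simplexlemma}, and $R_{\Gamma_J}\cong R_J$ for all $J\subsetneq S$.
\end{lem}

\begin{proof}
Define $\psi\colon G\to G\sigma$ by $\psi(g)=g\cdot(\theta\sigma)(g)^{-1}\cdot\sigma$. Its nonempty fibers are the cosets $gK_2$. It satisfies $\psi(k_1g)=k_1\psi(g)k_1^{-1}$ for $k_1\in K_1$, and $\psi(\iota(y))=\exp(y)\sigma$. By Lemma~\ref{alcove}(1), distinct points of $\Delta$ give distinct orbits.

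Let $y$ lie in the relative interior of $\Delta_J$, and put $g=\iota(y)$. The involution $\theta$ inverts $\exp(y)\sigma$, so it preserves $G_J$. By the properties of $\psi$, the stabilizer of $g$ is
\[
\Gamma_J=\{(k_1,g^{-1}k_1g)\mid k_1\in G_J^\theta\}.
\]
Two choices of $y$ differ by a central element of $\Lie G_J$, and $G_J$ is connected. So $\Gamma_J$ does not depend on $y$.

We have $\Gamma_J\cong G_J^\theta$, and $\theta$ inverts the maximal torus $T^\sigma$ of $G_J$. By Lemma~\ref{alcove}(3), $G_J$ has root system $\Phi_J^\vee$, and $T^\sigma[2]$ acts on its Lie algebra by the same group of automorphisms as $M$. Lemma~\ref{split}(1) and (3) now give $R_{\Gamma_J}\cong R_J$.

It remains to show that $\Gamma\cdot\iota(\Delta)=G$. This set is compact and $G$ is connected, so it suffices to show that it contains a neighborhood of each $g=\iota(y)$. Use a bi-invariant metric, and translate tangent vectors to the identity from the right. The tangent space to the orbit at $g$ becomes $\Lie K_1+\Ad(g)\Lie K_2$. Its orthogonal complement is the common $(-1)$-eigenspace of $\theta$ and $\Ad(g^2)\theta\sigma$. This is the $(-1)$-eigenspace $\fp_J$ of $\theta$ on $\Lie G_J$. So the orbits of the points $\exp(\xi)g$, with $\xi\in\fp_J$ small, fill a neighborhood of $g$.

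By Lemma~\ref{split}(2) for $G_J$, an element of $\Gamma_J$ carries $\exp(\xi)g$ to $\exp(\zeta)g$, where $\zeta\in\ft^\sigma$ is small and $\beta_j(\zeta)\ge0$ for $j\in J$. Then $y+2\zeta\in\Delta$, and $\exp(\zeta)g=\iota(y+2\zeta)$.
\end{proof}

Let $O$ be the set of indices $i$ with $d_i'\ne d_i$. It is empty if $k=2$.

\begin{lem}\label{koszul}
We have $H^*_\Gamma(G)\cong B\otimes\Lambda(\eta_i\mid i\in O)$, where $B$ is the image of $R_\Gamma$. The Hilbert series of $B$ is
\[
\frac{\prod_{i\notin O}(1-X^{d_i})}{P(\fg^\theta)\,P(\fg^{\theta\sigma})}.
\]
\end{lem}

\begin{proof}
We use Lemma~\ref{cartan}(2). Restriction to $\ft$ shows that $p_i\circ\theta=(-1)^{d_i}p_i$. So for $i\in O$ the polynomial $p_i$ vanishes on $\Lie K_1=\Lie K_2$, and $d\eta_i=0$.

Next, one of $K_1,K_2$ has rank $n-|O|$. For $k=1$ this is Lemma~\ref{numerics}. For $k=2$, the outer class of $\theta$ is that of the opposition involution of the diagram $\mathsf Y$, which is $1$ or $\sigma$. So one of $\theta$ and $\theta\sigma$ is inner, and its fixed group has rank $n$.

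Let $B$ be the quotient of the polynomial ring $R_{K_1}\otimes R_{K_2}$ by the $n-|O|$ elements $d\eta_i$, $i\notin O$. Since each $R_{K_i}$ is finite over $R_G$, the ring $B$ is finite over either tensor factor. So it has codimension at least $n-|O|$, and these elements form a regular sequence. Both claims follow.
\end{proof}

\begin{proof}[Proof of Part 2]
Give $H=H^*_\Gamma(G)$ the bigrading of Lemma~\ref{simplexlemma}. The subalgebra $B$ lies in $p=0$, with its polynomial grading. So the exterior algebra $H/B_+H$ is bigraded, and so is its space of indecomposables. Lift a bihomogeneous basis of that space to bihomogeneous elements $\eta_i'\in H$, $i\in O$, of total degrees $2d_i-1$. They generate $H$ over $B$, so a comparison of dimensions shows that $H=B\otimes\Lambda(\eta_i'\mid i\in O)$.

Let $\eta_i'$ have bidegree $(r_i,u_i)$. Since $r_i+2u_i=2d_i-1$, the integer $r_i$ is odd and $u_i\le d_i-1$. Lemmas~\ref{simplexlemma}(3), \ref{hermann} and \ref{koszul} give
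\[
\sum_{J\subsetneq S}(-1)^{|S|-|J|-1}H_J=\frac{\prod_{i\notin O}(1-X^{d_i})\prod_{i\in O}(1-X^{u_i})}{P(\fg^\theta)\,P(\fg^{\theta\sigma})}.
\]
If $k=2$ we are done, so let $k=1$. By \eqref{limit}, the left side tends to $\pm1$ as $X\to\infty$. So the numerator is nonzero and has the same degree as the denominator. By Lemma~\ref{numerics}, that degree is $2\sum\lfloor d_i/2\rfloor=\sum d_i'$. Hence every inequality $u_i\le d_i-1$ is an equality.
\end{proof}

\section{Part 3 of Theorem~\ref{parts}}\label{part3}

Suppose that $W$ is irreducible, that $\Phi$ is not tame, and that $J\ne S$. We must find an infinite fiber of $L$ on $W^J$. By Lemma~\ref{tame}, the Coxeter system of $W$ is neither finite nor affine.

\begin{lem}\label{dense}
We have $W^Jc_0=Wc_0$.
\end{lem}

\begin{proof}
In this proof, roots and inversions refer to the standard geometric representation $V$ of the Coxeter system, with simple roots $v_i$. Benoist and de la Harpe \cite{BH} proved that, for an irreducible system which is neither finite nor affine, $W$ is Zariski dense in the group of isometries of the Tits form that fix its radical pointwise. Let $\mathcal O$ be the identity component of this algebraic group. It is transitive on the vectors of norm $1$, and these span $V$.

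Choose a finite set $\mathcal B\subset W$ that induces every permutation of the colorings induced by $W$, and let $\Psi=\bigcup_{b\in\mathcal B}\Inv(b)$. Choose a nonzero $\lambda\in V^*$ that vanishes on $v_j$ for all $j\in J$. For each $\beta\in\Psi$, the function $g\mapsto\lambda(g^{-1}\beta)$ is nonzero on the irreducible variety $\mathcal O$. By density, some $u\in W$ satisfies $\lambda(u^{-1}\beta)\ne0$ for all $\beta\in\Psi$. Since $W_J$ fixes $\lambda$, we may take $u\in W^J$.

For $j\in J$, the root $uv_j$ is then positive and lies outside $\Psi$, so $buv_j>0$ for all $b\in\mathcal B$. Thus $\mathcal Bu\subseteq W^J$, while $\mathcal Buc_0=Wc_0$.
\end{proof}

\begin{proof}[Proof of Part 3]
Choose $c\in Wc_0$ with $W_{E(c)}$ infinite. By Lemma~\ref{dense}, $c=uc_0$ for some $u\in W^J$. For $i\in E(c)$, the sets $\Inv(u)$ and $\Inv(s_iu)$ differ only in the root $\pm u^{-1}\alpha_i$. This root has even height, so in particular it is not simple. Hence $s_iu\in W^J$ and $L(s_iu)=L(u)$. Also $s_iuc_0=c$, so the argument can be repeated. We conclude that the infinite set $W_{E(c)}u$ lies in $W^J$ and that $L$ is constant on it.
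\end{proof}

This completes the proof of Theorem~\ref{parts}, and with it the proofs of Theorems~\ref{finite}, \ref{affine} and \ref{general}.

\section{Explicit Formulas}\label{explicit}

By \eqref{molien}, computing $H_J$ comes down to computing the polynomials $P_J(m)$, and these are multiplicative over the components of $J$. For $a\ge1$, put $y_a=X^{a/2}$ if $a$ is even and $y_a=0$ if $a$ is odd, and let $O_a^\epsilon=\un a!!/(1+\epsilon y_a)$. For connected $J$ we have the following table. Coroots are written in the usual coordinates, and $E_7$ is numbered as in Bourbaki.

\[
\renewcommand\arraystretch{1.3}
\begin{array}{l|l|l|l}
\Phi_J&\fk_J&P_J(m)&\epsilon\\\hline
A_{n-1}&\so_n&O_n^\epsilon&m(\alpha_1^\vee+\alpha_3^\vee+\dots+\alpha_{n-1}^\vee)\\
B_n&\gl_n&\prod_{i=1}^n(1-(\epsilon X)^i)&m(2\be_1)\\
C_n&\so_n\oplus\so_{n+1}&O_n^\epsilon O_{n+1}^\epsilon&m(\be_1+\dots+\be_n)\\
D_n,\ m(2\be_1)=1&\so_n\oplus\so_n&(O_n^\epsilon)^2&m(\be_1+\dots+\be_n)\\
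D_n,\ m(2\be_1)=-1&\so_n\oplus\so_n&O_n^{+}(X^2)&\\
E_6&\mathfrak{sp}_8&\un8!!&\\
E_7&\mathfrak{sl}_8&\prod_{i=2}^8(1-(\epsilon X)^i)&m(\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee)\\
E_8&\so_{16}&(1-X^8)\,\un{14}!!&\\
F_4&\mathfrak{sp}_6\oplus\mathfrak{sl}_2&(1-X^2)\,\un6!!&\\
G_2&\mathfrak{sl}_2\oplus\mathfrak{sl}_2&(1-X^2)^2&
\end{array}
\]
In types $A_{n-1}$ and $D_n$, the sign $\epsilon$ is needed only for even $n$.

The second column is the standard list of complexified maximal compact subalgebras of split real forms \cite[Chapter X]{He}. To check the third column in the classical types, realize $m$ as conjugation by a diagonal matrix in the defining representation of $\fg_J$. If its entries are $\pm1$, it multiplies each Pfaffian by $\epsilon$ and fixes the other basic invariants. Otherwise its entries are $\pm\sqrt{-1}$. It then acts on $\gl_n$ as $Z\mapsto-Z^{\mathsf t}$ up to an inner automorphism, or it interchanges the two copies of $\so_n$. In types $E_6,E_8,F_4,G_2$ the Cartan determinant is odd, so every twist has the form $\bar\mu$ and acts trivially on the invariants. In type $E_7$ we have $\det(m\mid\mathfrak{sl}_8)=m(2\rho^\vee)=\epsilon$, so $m$ is outer exactly when $\epsilon=-1$.

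\begin{cor}\label{typeC}
In type $C_n$, with $\alpha_0=2\be_1$ and with $J\ne S$ described as in Example~\ref{typeB},
\[
F^J(X)=\frac{\un n!!\,\un{n+1}!!}{\un{i_1}!!\,\un{i_1+1}!!\,\prod_{t=1}^s\un{\delta_t}!!}\cdot
\begin{cases}1&\text{if $\delta_1,\dots,\delta_s$ are all even,}\\(1+X^{\lceil n/2\rceil})^{-1}&\text{otherwise.}\end{cases}
\]
\end{cor}

\begin{proof}
Put $a=i_1$. The signs $\bar\mu(\be_i)$ are arbitrary, subject to having product $1$. Let $\epsilon_0,\epsilon_1,\dots,\epsilon_s$ be their products over the consecutive blocks of sizes $a,\delta_1,\dots,\delta_s$. By the table, $\un a!!\,\un{a+1}!!\prod_t\un{\delta_t}!!\cdot H_J$ is the average of
\[
(1+\epsilon_0X^{\lceil a/2\rceil})\prod_{t=1}^s(1+\epsilon_ty_{\delta_t})
\]
over $\epsilon_0\cdots\epsilon_s=1$. When $a=0$, we omit $\epsilon_0$ and the first factor. In both cases the average is $1+X^{\lceil a/2\rceil}\prod_ty_{\delta_t}$. This equals $1+X^{\lceil n/2\rceil}$ if every $\delta_t$ is even, and $1$ otherwise. Finally, $1/H_S=\un n!!\,\un{n+1}!!/(1+X^{\lceil n/2\rceil})$.
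\end{proof}

In type $B$ the signs $\bar\mu(\be_i)$ are unconstrained and $\bar\mu(2\be_1)=1$, and the same computation gives Example~\ref{typeB}.

\begin{eg}
If $\Phi$ has type $E_6$, $E_8$, $F_4$ or $G_2$, then \eqref{molien} averages over all twists. The quotients $E_6/D_5$, $F_4/B_3$ and $F_4/C_3$ give $1+X^4+X^8$, $1-X^8$ and $1-X^6$. The quotient $E_8/E_7$ gives
\[
(1+X^6)(1-X^8)(1+X^8+X^{10}+X^{12}),
\]
which is not a product of cyclotomic polynomials.
\end{eg}

\begin{eg}
For the affine symmetric group, of type $A_{n-1}^{(1)}$, Theorem~\ref{affine} gives
\[
\sum_{w\in W}(-1)^{l(w)}X^{L(w)}=\begin{cases}1&\text{if $n$ is odd,}\\(1-X^{n/2})/(1+X^{n/2})&\text{if $n$ is even.}\end{cases}
\]
For $k=2$, the involution $\theta\sigma$ belongs to the quasi-split, non-split real form. So for $\mathsf Y=A_{n-1}$, $D_n$, $E_6$, the algebra $\fg^{\theta\sigma}$ is $\mathfrak s(\gl_{\lceil n/2\rceil}\oplus\gl_{\lfloor n/2\rfloor})$, $\so_{n+1}\oplus\so_{n-1}$, $\mathfrak{sl}_6\oplus\mathfrak{sl}_2$ respectively.
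\end{eg}

We can now say exactly when the factorization studied by Stembridge holds. Let $Z_J\subseteq Q^\vee/2Q^\vee$ consist of the elements in the span of the $\alpha_j^\vee$, $j\in J$, that pair evenly with every $\alpha_j$, $j\in J$.

\begin{cor}\label{criterion}
Let $\Phi$ be finite or affine, and let $J$ be spherical. Then
\[
F^\emptyset=F^J\cdot\sum_{w\in W_J}(-1)^{l(w)}X^{L(w)}\qquad\text{if and only if}\qquad Z_J\subseteq Z_S .
\]
\end{cor}

\begin{proof}
By \eqref{key} and Proposition~\ref{product}, the identity says that $H_J=1/P(\fk_J)$. This means that $M$ acts trivially on the invariants of $\fk_J$. For connected $J$, the vectors at which $m$ is evaluated in the table span $Z_J$. The table thus shows that a twist acts trivially on the invariants exactly when it is trivial on $Z_J$, and the same follows for any spherical $J$. Finally, $Z_S$ is the common kernel of the twists $\bar\mu$.
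\end{proof}

\section{The Two-Variable Conjecture}\label{further}

Our argument uses the sign $(-1)^{l(w)}$ in an essential way, in Lemma~\ref{chess}. In \cite[\S9]{La} this sign is replaced by $t^{l(w)}$. It is conjectured there that, in type $B_n$, the polynomial $1+tX$ divides $\sum_{w\in W^J}t^{l(w)}X^{L(w)}$ exactly when $0\notin J$, and the ``if'' direction is stated as a proposition.

As stated, that direction fails for $n=2$ and $J=\{1\}$. The quotient consists of the signed permutations $[1,2]$, $[-1,2]$, $[-2,1]$ and $[-2,-1]$, and the sum is
\[
1+tX+t^2X^2+t^3X^2 .
\]
At $X=-1/t$ this equals $1+t$, which is not zero. The reason is that changing the sign of the entry $\pm1$ alters $L$ only when that entry is in an odd position. This has no bearing on the main theorem of \cite{La}.

\end{document}
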